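\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Outer vertices and tropical fewnomial bounds]{Outer vertices and a short proof of the sharp fewnomial bound for tropical polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bihan's theorem that a tropical polynomial system with supports $\calW_1,\ldots,\calW_n\subset\R^n$ has at most $\prod_i(|\calW_i|-1)$ nondegenerate solutions. Each solution gives a product of $n$ binomials, and looking at a solution of largest norm shows that these products are linearly independent. The original proof goes through the assertion that the number of solutions is at most the discrete mixed volume of the supports. We prove this assertion for $n\le 2$ and show that it is false for every $n\ge 3$. We also prove a corrected form of it, valid in every dimension.
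\end{abstract}

\maketitle

\section{Introduction}

Descartes' rule of signs bounds the number of positive roots of a real polynomial in one variable by its number of terms minus one. For $n$ equations in $n$ variables with supports $\calW_1,\ldots,\calW_n$, Kouchnirenko suggested that the number of nondegenerate positive solutions should be at most the product of the numbers $|\calW_i|-1$. This already fails for two trinomials \cite{Ha}, and the general bounds of Khovanskii \cite{Kho} and of Bihan and Sottile \cite{BS} are much larger. Bihan discovered that the product is the right answer for tropical systems.

\begin{thm}[{\cite[Theorem 1.5]{Bi}}]\label{T:Kouch}
A system of $n$ tropical polynomial equations with supports $\calW_1,\ldots,\calW_n\subset\R^n$ has at most
$$\prod_{i=1}^n(|\calW_i|-1)$$
nondegenerate solutions. For any prescribed cardinalities $|\calW_i|$, some system attains this bound.
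\end{thm}

As a consequence, Kouchnirenko's bound holds for the real systems produced by Viro's combinatorial patchworking \cite[Theorem 1.6]{Bi}. Statements from \cite{Bi} are quoted and numbered as in its arXiv version.

Our first purpose is to prove Theorem \ref{T:Kouch} in about half a page, starting from the definitions. The argument is a dimension count. It needs no mixed subdivision, no perturbation and no induction.

\smallskip

To describe the original approach, write $[n]=\{1,\ldots,n\}$ and $\calW_I=\sum_{i\in I}\calW_i$ for $I\subset[n]$, with $\calW_\emptyset=\{0\}$ and $\calW=\calW_{[n]}$. Bihan introduces the \emph{discrete mixed volume}
\begin{equation}\label{E:D}
D=\sum_{I\subset[n]}(-1)^{n-|I|}|\calW_I|.
\end{equation}
He deduces Theorem \ref{T:Kouch} from two assertions: the number of nondegenerate solutions is at most $D$ \cite[Theorem 1.1]{Bi}, and $D\le\prod_i(|\calW_i|-1)$ \cite[Theorem 1.4]{Bi}. Both are derived by irrational mixed decomposition, which counts points in the shifted cells of a mixed subdivision and then descends through faces of all dimensions. Neither assertion holds in the stated generality. In particular, \cite[Theorem 1.1]{Bi} cannot be proved as it stands. The dimensions in which it holds are as follows.

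\begin{thm}\label{T:D}
\begin{enumerate}
\item If $n\le2$, then a tropical polynomial system with supports $\calW_1,\ldots,\calW_n\subset\R^n$ has at most $D$ nondegenerate solutions.
\item For every $n\ge3$, there is a system with supports in $\Z^n$ which has $D=1$ and at least two nondegenerate solutions.
\end{enumerate}
\end{thm}

Our second purpose is to repair the statement. Choose any points $u_i\in\calW_i$, and let $D_u$ be the number of points of $\calW$ that have no expression $w_1+\cdots+w_n$, $w_i\in\calW_i$, in which some $w_i$ equals $u_i$:
\begin{equation}\label{E:Du}
D_u=|\calW\setminus\calU|,\qquad\text{where}\quad \calU=\bigcup_{i=1}^n\big(u_i+\calW_{[n]\setminus\{i\}}\big).
\end{equation}
This number is a close relative of $D$. Translate the supports so that all $u_i$ are $0$. Then inclusion-exclusion shows that $D_u$ is given by formula \eqref{E:D} with each $\calW_I$, $I\neq[n]$, replaced by the possibly larger set $\bigcap_{j\notin I}\calW_{[n]\setminus\{j\}}$.

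\begin{thm}\label{T:Du}
For every $n$ and every choice of points $u_i\in\calW_i$, a tropical polynomial system with supports $\calW_1,\ldots,\calW_n\subset\R^n$ has at most $D_u$ nondegenerate solutions. Moreover, $0\le D_u\le\prod_{i=1}^n(|\calW_i|-1)$.
\end{thm}

For $n\le2$ a suitable choice of $u$ gives $D_u=D$. When all supports equal a set of $m\ge n+1$ points, Theorem \ref{T:Du} gives the bound $\binom{m-1}{n}$, which is attained by a recent construction of Bihan \cite{Bi26}.

\smallskip

The alternating sum in which $\calW_I$ is replaced by the set of all lattice points of a Minkowski sum of lattice polytopes is also considered in \cite{Bi}. It was studied further in \cite{HJST,DHN}, and Jochemko and Sanyal \cite{JS} gave a different proof of its nonnegativity. Our counterexamples do not affect these results. We know of no earlier proof of Theorem \ref{T:Kouch} besides the argument in \cite{Bi}, and of no earlier record of Theorem \ref{T:D}(2).

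Several ingredients below have a history. Singling out one vertex of each mixed polytope by means of a vector is part of Bihan's argument, which draws on \cite[Chapter 7]{CLO}. There a single generic vector serves for all polytopes, whereas we use the solution itself and obtain a triangular matrix. The proof of Theorem \ref{T:Du} also uses two standard devices: Canny's perturbation of a Macaulay matrix \cite{Ca}, and the deformation of binomial systems as in \cite{St,HS}. Both arguments are written out.

Section \ref{S:tropical} fixes the definitions, and Section \ref{S:outer} contains the whole proof of Theorem \ref{T:Kouch}. Theorems \ref{T:D} and \ref{T:Du} are proved in Section \ref{S:discrete}.

\section{Tropical systems and patchworking}\label{S:tropical}

Let $\calW_1,\ldots,\calW_n\subset\R^n$ be finite nonempty sets. A tropical polynomial system with these supports is given by functions
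$$f_i(x)=\max_{w\in\calW_i}\big(c_i(w)+\ip{w}{x}\big),\qquad i=1,\ldots,n,$$
on $\R^n$, with arbitrary real coefficients $c_i(w)$. Let $A_i(x)\subset\calW_i$ be the set where the maximum is attained. A point $p$ is a \emph{nondegenerate solution} if the convex hull of each $A_i(p)$ is a segment $[a_i,b_i]$ and the vectors $b_i-a_i$ form a basis of $\R^n$. This is the notion used in \cite{Bi}: the corner loci of the $f_i$ meet transversely at $p$, and $\sum_i[a_i,b_i]$ is the \emph{mixed polytope} dual to $p$. We allow $A_i(p)$ to contain points other than $a_i$ and $b_i$, and we allow the system to have degenerate solutions as well.

Denote by $Z$ the set of nondegenerate solutions. It is finite, because the endpoints determine $p$ through the equations $\ip{b_i-a_i}{p}=c_i(a_i)-c_i(b_i)$.

For $s\in\calW$, let $c(s)$ be the largest value of $\sum_i c_i(w_i)$ over all expressions $s=\sum_i w_i$ with $w_i\in\calW_i$. Then $f=f_1+\cdots+f_n$ satisfies
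$$f(x)=\max_{s\in\calW}\big(c(s)+\ip{s}{x}\big),$$
and this maximum is attained exactly on $A(x)=A_1(x)+\cdots+A_n(x)$. We have
\begin{equation}\label{E:monotone}
\ip{s-s'}{q-p}\ge0\qquad\text{for all } s\in A(q),\ s'\in A(p),
\end{equation}
since $\ip{s-s'}{q}\ge c(s')-c(s)\ge\ip{s-s'}{p}$.

\smallskip

The link with real systems, which is not used in the proofs of the three theorems, is Sturmfels' patchworking theorem \cite{St}. Suppose that $\calW_i\subset\Z^n$, that each $w\in\calW_i$ is the only element of some $A_i(x)$, and that the $c_i$ are generic. Fix nonzero real numbers $\gamma_{i,w}$. Then, for large $t$, the number of nondegenerate positive solutions of
$$\sum_{w\in\calW_i}\gamma_{i,w}\,t^{c_i(w)}x^w=0,\qquad i=1,\ldots,n,$$
equals the number of $p\in Z$ such that $\gamma_{i,a_i}\gamma_{i,b_i}<0$ for all $i$. Hence every upper bound on $|Z|$ applies to these systems.

\section{Outer vertices and the Kouchnirenko bound}\label{S:outer}

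Let $p\in Z$, and expand the vector $p$ in the basis formed by the $b_i-a_i$. Exchanging the names of $a_i$ and $b_i$ where necessary, we may assume that
$$p=\sum_{i=1}^n\lambda_i(b_i-a_i)\qquad\text{with all }\lambda_i\ge0.$$
Fix such a labelling for each $p$, and call $v(p)=b_1+\cdots+b_n\in A(p)$ the \emph{outer vertex} of $p$.

\begin{lemma}\label{L:key}
If $p\in Z$, $q\ne p$ and $v(p)\in A(q)$, then $\|q\|>\|p\|$.
\end{lemma}

\begin{proof}
The point $v(p)-b_i+a_i$ lies in $A(p)$, so \eqref{E:monotone} gives $\ip{b_i-a_i}{q-p}\ge0$ for every $i$. Multiplying by $\lambda_i$ and summing, we get $\ip{p}{q-p}\ge0$. Therefore $\|q\|^2\ge\|p\|^2+\|q-p\|^2>\|p\|^2$.
\end{proof}

We work with polynomials with real exponents, that is, finite complex linear combinations of symbols $X^w$, $w\in\R^n$, multiplied by the rule $X^wX^{w'}=X^{w+w'}$.

\begin{proof}[Proof of Theorem \ref{T:Kouch}]
To each $p\in Z$, with segments $[a_i,b_i]$, attach the polynomial
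$$F_p=\prod_{i=1}^n\big(X^{b_i}-X^{a_i}\big).$$
The $2^n$ exponents in its expansion are distinct, they lie in $A(p)$, and $v(p)$ is one of them.

The polynomials $F_p$ are linearly independent. Indeed, in a nontrivial linear combination, choose $p$ of largest norm among the solutions with a nonzero coefficient. By Lemma \ref{L:key}, the monomial $X^{v(p)}$ occurs in no other $F_q$ with a nonzero coefficient, so it does not cancel.

Now fix $u_i\in\calW_i$. Writing $X^{b_i}-X^{a_i}=(X^{b_i}-X^{u_i})-(X^{a_i}-X^{u_i})$, we see that every $F_p$ lies in the span of the products
$$\prod_{i=1}^n\big(X^{w_i}-X^{u_i}\big),\qquad w_i\in\calW_i\setminus\{u_i\}.$$
Hence $|Z|\le\prod_i(|\calW_i|-1)$.

For sharpness, use the usual system in separate variables: let $f_i(x)$ be the maximum of $kx_i-k^2$ over $k=0,\ldots,m_i-1$. Then $|\calW_i|=m_i$, and the $\prod_i(m_i-1)$ points with $x_i\in\{1,3,\ldots,2m_i-3\}$ are nondegenerate solutions.
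\end{proof}

\section{Discrete mixed volume and a corrected bound}\label{S:discrete}

We begin with the counterexample, which consists of a quadric with one missing monomial and two planes. Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$.

\begin{proof}[Proof of Theorem \ref{T:D}(2)]
First let $n=3$. Let $\Delta_k$ be the set of points of $\Z_{\ge0}^3$ with coordinate sum at most $k$. It has $4,10,20,35$ elements for $k=1,2,3,4$. Take
$$\calW_1=\Delta_2\setminus\{e_1+e_2\},\qquad\calW_2=\calW_3=\Delta_1.$$
The four points of $(e_1+e_2)+\Delta_1$ can be written as $e_1+e_2$, $2e_1+e_2$, $2e_2+e_1$ and $(e_1+e_3)+e_2$, with the first summand in $\calW_1$ and the second in $\Delta_1$. Thus $\calW_1+\Delta_1=\Delta_3$ and $\calW=\Delta_4$, so that
$$D=35-(20+20+10)+(9+4+4)-1=1.$$
Consider the system
\begin{align*}
f_1(x)&=\max_{w\in\calW_1}\big(\ip{w}{x}-\|w\|^2\big),\\
f_2(x)&=\max(0,\ x_1,\ x_2-4,\ x_3-4),\\
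f_3(x)&=\max(0,\ x_1-4,\ x_2,\ x_3-4).
\end{align*}
The set $A_1(x)$ consists of the points of $\calW_1$ nearest to $x/2$. Hence $A_1(e_3)=\{0,e_3\}$ and $A_1(3e_3)=\{e_3,2e_3\}$. At both $e_3$ and $3e_3$ we have $A_2=\{0,e_1\}$ and $A_3=\{0,e_2\}$. So these two points are nondegenerate solutions.

For $n>3$, add the polynomials $f_j(x)=\max(0,x_j)$ for $j=4,\ldots,n$. The points $e_3$ and $3e_3$ remain nondegenerate solutions. The value of $D$ is unchanged, because $|\calW_{I\cup\{j\}}|-|\calW_I|=|\calW_I|$ whenever $j\ge4$ and $j\notin I$.
\end{proof}

In the example with $n=3$, all supports are full-dimensional and each term is the unique maximum somewhere. The two solutions survive a small generic change of the coefficients. With $\gamma_{i,w}=(-1)^{w_1+w_2+w_3}$, patchworking turns them into two positive solutions. So the bound $D$ for patchworked systems \cite[Theorem 1.3]{Bi} fails as well.

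\begin{example}\label{E:line}
Formula \eqref{E:D} makes sense for any number of sets in any dimension. For the sets $\{0,1\}$, $\{0,1\}$, $\{0,2\}$ on a line, we find
$$D=5-(3+4+4)+(2+2+2)-1=-1,$$
contrary to the nonnegativity asserted in \cite[Theorem 1.2(1)]{Bi}. Next take four copies of $\{0,1\}$ and one copy of $\{0,3\}$. Adding $\{0,3\}$ to $\{0,\ldots,k\}$ increases the cardinality by $\min(k+1,3)$, whence
$$D=\sum_{k=0}^4(-1)^{4-k}\binom4k\min(k+1,3)=1-8+18-12+3=2.$$
Here $\prod_i(|\calW_i|-1)=1$, contrary to \cite[Theorem 1.4]{Bi}.
\end{example}

\begin{remark}
The gap is the inclusion-exclusion step in the proof of \cite[Proposition 4.8]{Bi}. It involves injections $\varphi_I$ from subsets of $\calW_I$ into $\calW$, and treats $\operatorname{Im}\varphi_I\cap\operatorname{Im}\varphi_J$ as if it were $\operatorname{Im}\varphi_{I\cap J}$. For the three sets in Example \ref{E:line}, subdivide $[0,4]$ into $[0,2]$, $[2,3]$, $[3,4]$, coming from the third, first and second set respectively, and use a small positive shift. The images of $\varphi_{\{1,3\}}$ and $\varphi_{\{2,3\}}$ are then $\{1,2,3\}$ and $\{1,2,4\}$, while that of $\varphi_{\{3\}}$ is only $\{2\}$. The discrepancy comes from the two expressions of the point $1$ as a sum.
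\end{remark}

We turn to the corrected bound, which also rests on Lemma \ref{L:key}. We now regard polynomials as functions on $\C^n$ by setting $X^w(z)=e^{\ip{w}{z}}$, where the pairing is extended bilinearly.

\begin{proof}[Proof of Theorem \ref{T:Du}]
The set $\calW\setminus\calU$ is contained in $\sum_i(\calW_i\setminus\{u_i\})$, which gives the second assertion. For the first, we may assume $Z\neq\emptyset$. Let $H$ be the vector space with basis $X^s$, $s\in\calW$. We construct a surjective linear map $H\to\C^Z$ whose kernel has dimension at least $|\calU|$.

Let $\calV_i$ be the set of $w\in\calW_i$ such that $A_i(x)=\{w\}$ for some $x$. If $q\in Z$ has segments $[a_i,b_i]$, then
\begin{equation}\label{E:ends}
\calV_i\cap A_i(q)=\{a_i,b_i\}.
\end{equation}
Indeed, moving slightly from $q$ in the direction $\pm(b_i-a_i)$ makes $b_i$ or $a_i$ the unique maximizer. The affine function attached to any other point of $A_i(q)$ is a convex combination of those attached to $a_i$ and $b_i$, so it never exceeds both.

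For $t>0$, put
$$g_{i,t}=\sum_{w\in\calV_i}e^{tc_i(w)}X^w-\varepsilon_tX^{u_i},\qquad i=1,\ldots,n,$$
where $\varepsilon_t\in(0,e^{-t^2})$ is chosen in the first step.

\smallskip
\emph{Step 1: independent multiples of the $g_{i,t}$.}
For each $s\in\calU$, fix an index $i$ with $s-u_i\in\calW_{[n]\setminus\{i\}}$, and set $h_s=X^{s-u_i}g_{i,t}\in H$. The coefficients of $X^{s'}$ in $h_s$, for $s,s'\in\calU$, form a square matrix $M_t-\varepsilon_t\,\mathrm{Id}$, where $M_t$ does not depend on $\varepsilon_t$. Choose $\varepsilon_t$ not to be an eigenvalue of $M_t$. Then the $|\calU|$ polynomials $h_s$ are linearly independent.

\smallskip
\emph{Step 2: common zeros of the $g_{i,t}$.}
Fix $q\in Z$, with segments $[a_i,b_i]$. The function $y\mapsto e^{-tf_i(q)}g_{i,t}(tq+y)$ equals
$$\sum_{w\in\calV_i}e^{t(c_i(w)+\ip{w}{q}-f_i(q))}X^w-\varepsilon_te^{t(\ip{u_i}{q}-f_i(q))}X^{u_i}.$$
By \eqref{E:ends} and the bound on $\varepsilon_t$, its coefficients tend to those of $X^{a_i}+X^{b_i}$ as $t\to\infty$. These $n$ binomials vanish at the point $y_q\in\C^n$ defined by $\ip{b_i-a_i}{y_q}=\pi\sqrt{-1}$ for all $i$. Their gradients there are $e^{\ip{b_i}{y_q}}(b_i-a_i)$, which are linearly independent. Apply the implicit function theorem with the coefficients as parameters. For large $t$, it gives a common zero $z_{q,t}=tq+y_{q,t}$ of $g_{1,t},\ldots,g_{n,t}$, with $y_{q,t}\to y_q$.

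\smallskip
\emph{Step 3: evaluation.}
Consider the map $H\to\C^Z$, $h\mapsto(h(z_{q,t}))_{q\in Z}$. Its kernel contains all the $h_s$. To see that it is surjective for large $t$, it suffices to show that the matrix $\big(X^{v(p)}(z_{q,t})\big)_{p,q\in Z}$ is invertible. Multiply row $p$ by $e^{tc(v(p))}$ and column $q$ by $e^{-tf(q)}$. The entry in position $(p,q)$ becomes
$$e^{t(c(v(p))+\ip{v(p)}{q}-f(q))}\,e^{\ip{v(p)}{y_{q,t}}}.$$
It tends to $e^{\ip{v(p)}{y_q}}\neq0$ if $v(p)\in A(q)$, and to $0$ otherwise. Order $Z$ by nondecreasing norm. By Lemma \ref{L:key}, the limit matrix is triangular, and its diagonal entries are nonzero. So the matrix is invertible for large $t$, and $|Z|\le|\calW|-|\calU|=D_u$.
\end{proof}

For the quadric and two planes above, the choice $u=(2e_3,e_1,e_2)$ gives $\calW\setminus\calU=\{0,e_3\}$. Thus $D_u=2$, and the corrected bound is attained.

\begin{proof}[Proof of Theorem \ref{T:D}(1)]
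For $n=1$ we have $D_u=|\calW_1|-1=D$. For $n=2$, order $\R^2$ lexicographically, and let $u_1$ be the smallest point of $\calW_1$ and $u_2$ the largest point of $\calW_2$. Then $u_1+u_2$ is both the largest point of $u_1+\calW_2$ and the smallest point of $u_2+\calW_1$, so it is their only common point. Hence
$$D_u=|\calW_1+\calW_2|-|\calW_1|-|\calW_2|+1=D.$$
In both cases Theorem \ref{T:Du} gives the result.
\end{proof}

We finish with the case of equal supports, treated for $n=2$ in \cite[Proposition 5.8]{Bi}.

\begin{cor}
A system of $n$ tropical polynomial equations with a common support $\calA\subset\R^n$ of $m\ge n+1$ points has at most $\binom{m-1}{n}$ nondegenerate solutions.
\end{cor}

\begin{proof}
Choose distinct points $u_1,\ldots,u_n\in\calA$. Since summands can be permuted, every point of $\calW\setminus\calU$ is the sum of a multiset of $n$ elements of $\calA\setminus\{u_1,\ldots,u_n\}$. There are $\binom{m-1}{n}$ such multisets, and Theorem \ref{T:Du} applies.
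\end{proof}

For all $m\ge n+1$, Bihan \cite[Section 5]{Bi26} constructs a system with a common support of $m$ points and $\binom{m-1}{n}$ mixed polytopes, each of which yields a positive solution. The corollary is therefore sharp, and that construction is optimal for combinatorial patchworking.

\end{document}
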